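\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\newcommand{\out}{\operatorname{out}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}

\title{Clustering Oracles Beyond the Cheeger Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sublinear time clustering oracles recover a planted partition of a $d$-regular graph into $k$ expanders of conductance $\varphi$, provided that only an $O(\varphi^2)$ fraction of the edges cross between clusters. The square comes from Cheeger's inequality. Above this threshold the spectral embedding may carry no information about the clusters.

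We remove the square when the crossing edges are spread over the vertices. Suppose that every vertex has at most a $\theta$ fraction of its edges leaving its cluster. If $\theta\le c\varphi/\log n$, our oracle labels $99\%$ of every cluster correctly, with preprocessing and query time $\sqrt{nd}\cdot\poly(k\log n/\varphi)$. The graph is otherwise arbitrary, and the bound on $\theta$ is optimal up to the factor $\log n$ even for algorithms that read the whole input. More generally, it suffices that the $\ell_p$ average of the outer degrees is about $\varphi^{1+1/p}$, so the quadratic threshold is the case $p=1$ of a family of bounds.

The main tool is a local filter that deletes an $O(\theta\log n)$ fraction of the edges of any graph, including every edge of every cut with outer degrees at most $\theta$. One step of a walk on the filtered graph may itself cost a birthday paradox computation. We show how to stop these walks so that the two nested computations together cost about as much as one.
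\end{abstract}

\section{Introduction}

Graph clustering asks for a partition of the vertices into well connected sets with few edges between them. When the graph is large, one would like to find the cluster of a given vertex without reading the whole input. Gluch, Kapralov, Lattanzi, Mousavifar and Sohler~\cite{GKLMS} showed that this is possible for $d$-regular graphs that consist of $k$ clusters of comparable size, with inner conductance $\varphi$ and outer conductance $\e$. Their \emph{clustering oracle} estimates dot products in the spectral embedding and answers a query in time about $n^{1/2+O(\e/\varphi^2)}$.

That oracle needs $\e=O(\varphi^2)$. So do the testers that preceded it~\cite{CS,KS,NS,CPS,CKKMP}, the robust oracle of~\cite{Peng}, and the later oracles that improve the dependence on $k$, the memory and the tolerance to noise~\cite{SP,KKW,SZPH,KK}. The natural threshold, however, is $\e\approx\varphi$, and with full access to the graph one can approximate sparsest cuts up to a logarithmic factor~\cite{LR,ARV}. The difference matters for clusters with geometric structure, where $\varphi$ is polynomially small in $n$.

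\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering Can clusters be recovered in birthday paradox time when the fraction of crossing edges is close to $\varphi$ rather than $\varphi^2$?}}
\end{center}

We show that they can, provided that the crossing edges do not pile up on a small set of vertices.

\begin{theorem}[Informal]
Suppose that a $d$-regular graph is partitioned into $k$ clusters of comparable size and inner conductance $\varphi$, and that every vertex has at most a $c\gamma\varphi/\log n$ fraction of its edges leaving its cluster. Then there is an oracle that mislabels at most a $\gamma$ fraction of every cluster, with preprocessing time, query time and space $\sqrt{nd}\cdot\poly\big(\frac{k\log n}{\gamma\varphi}\big)$.
\end{theorem}

In other words, an adversary may start from disjoint expanders and rewire an $\Omega(\varphi/\log n)$ fraction of the edges at \emph{every} vertex. The oracles cited above tolerate only $O(\varphi^2)$ in this model. No algorithm tolerates more than $O(\varphi)$, because the clustering then ceases to be unique. Between $\varphi^2$ and $\varphi$, the spectral embedding can map the clusters onto the same set of points. Both examples appear in Section~\ref{sec:examples}. For $d\le\poly(\log n/\varphi)$ our running time is $\sqrt n$ up to the other parameters, which is the birthday paradox barrier of~\cite{GR}.

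\paragraph{Our contributions: a local edge filter.}
The input is a $d$-regular graph $G$ on $V=\{1,\dots,n\}$, with loops and parallel edges allowed. We can ask for the $i$-th neighbor of a vertex in constant time.

\begin{definition}[Inner conductance and outer degree]
A set $C\subseteq V$ has \emph{inner conductance} at least $\varphi$ if $|E(S,C\setminus S)|\ge\varphi d|S|$ for all $S\subseteq C$ with $|S|\le|C|/2$. Given a partition of $V$, the \emph{outer degree} $\out(x)$ is the fraction of the $d$ edges at $x$ that leave the part containing $x$.
\end{definition}

The outer conductance of a cluster is the average of its outer degrees. Our first result holds for all graphs.

\begin{theorem}[Edge filter]\label{thm:filter}
Let $G$ be a $d$-regular graph and $0<\theta\le10^{-3}$. There is a randomized algorithm that gives consistent query access to a subgraph $G'$ of $G$ in time $\sqrt{nd}\cdot\poly(\log n/\theta)$ per edge. With probability at least $0.99$, only an $O(\theta\log n)$ fraction of the edges is missing from $G'$, and no edge of $G'$ crosses any partition of $V$ whose outer degrees in $G$ are all at most $\theta$.
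\end{theorem}

The bound $O(\theta\log n)$ is tight, as the coordinate cuts of a hypercube padded with loops show.

\paragraph{Our results: a clustering oracle.}
We allow outer degrees above $\theta$ as long as the total excess is small.

\begin{definition}[$(\beta,\varphi,\theta,\e)$-clustering]
A partition $C_1,\dots,C_k$ of $V$ is a $(\beta,\varphi,\theta,\e)$-clustering if every $C_i$ has size at least $\beta n$ and inner conductance at least $\varphi$, and
\[
\frac1n\sum_{x\in V}\max\{\out(x)-\theta,\,0\}\le\e .
\]
\end{definition}

Clusters of comparable size correspond to $\beta=\Omega(1/k)$.

\begin{definition}[Clustering oracle]
A clustering oracle with error $\gamma$ gives query access to a labeling of $V$ that is determined by $G$ and a random seed. With probability at least $9/10$ there must be distinct labels $\lambda_1,\dots,\lambda_k$ such that, for every $i$, all but $\gamma|C_i|$ vertices of $C_i$ have label $\lambda_i$.
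\end{definition}

\begin{theorem}\label{thm:main}
There are absolute constants $c_1,c_2>0$ such that the following holds. Let $\beta,\varphi\in(0,1]$, $\gamma\in(0,1/10]$,
\[
\theta=\frac{c_1\gamma\varphi}{\log n}\qquad\text{and}\qquad
\e= c_2\,\varphi^2\Big(\frac{\beta\gamma}{\log n}\Big)^{28}.
\]
Then $d$-regular graphs with a $(\beta,\varphi,\theta,\e)$-clustering have a clustering oracle with error $\gamma$ whose preprocessing time, query time and space are
\[
\sqrt{nd}\cdot\poly\Big(\frac{\log n}{\beta\gamma\varphi}\Big).
\]
\end{theorem}

The value of $\theta$ does not depend on $k$, and the oracle need not know $k$. Since $\max\{u-\theta,0\}\le u^p/\theta^{p-1}$ for $u\ge0$ and $p\ge1$, we obtain the following interpolation.

\begin{corollary}
There is an absolute constant $c>0$ such that, for every $p\in[1,\infty]$, the oracle of Theorem~\ref{thm:main} has error $\gamma$ on clusters of size at least $\beta n$ and inner conductance at least $\varphi$ whenever
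\[
\Big(\frac1n\sum_{x\in V}\out(x)^p\Big)^{1/p}\le \varphi^{1+1/p}\cdot\frac{c\gamma}{\log n}\Big(\frac{\beta\gamma}{\log n}\Big)^{28/p}.
\]
\end{corollary}

\begin{remark}
The definition in~\cite{GKLMS} asks for exactly $k$ parts, each with small symmetric difference from a cluster. Given $k$, we get this by running our oracle with error $\gamma\beta$, finding the $k$ most frequent labels by sampling, and mapping all other labels to one of them. At most $\gamma\beta n\le\gamma|C_i|$ vertices are then mislabeled in total.
\end{remark}

\paragraph{What remains open.}
We do not obtain a linear threshold for the \emph{average} outer degree. At $p=1$ our bound is quadratic, and weaker than the earlier ones by a factor $\poly(k\log n)$. The gain in Theorem~\ref{thm:main} requires $d$ to be large and $\varphi\ll1/\log n$; see Remark~\ref{rem:bounded} for a version that also applies to constant degree. We do not know whether a sublinear time oracle can tolerate average outer degree $\varphi/\poly\log n$.

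\paragraph{Other related work.}
Bounds on the outer degree of every vertex are common in distributed community detection~\cite{BCNPT}, where they are combined with a spectral gap condition. Weakening an edge when the walks from its two endpoints differ is a heuristic of Harel and Koren~\cite{HK}. Makarychev, Makarychev and Vijayaraghavan~\cite{MMV} delete edges that are long in an SDP embedding, in order to remove random crossing edges in polynomial time.

Several of our ingredients are known, and we include their short proofs. Lemma~\ref{lem:entropy} is the entropy argument of~\cite{BDKY}, Lemma~\ref{lem:levels} uses the bidirectional estimator of~\cite{BL,LBG}, and Lemma~\ref{lem:core} is a form of expander pruning~\cite{SW}. The closest algorithmic idea is the walk tree of Kapralov and Kochetkova~\cite{KK}. They also let walks share prefixes in order to pay for a recursive filter. Their filter discards vertices of large collision probability, and their result assumes $\e=O(\varphi^2)$.

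\section{Preliminaries}

Let $A$ be the adjacency matrix of $G$ and $M=\frac12(I+A/d)$ the lazy random walk. A \emph{lazy chain} is a symmetric stochastic matrix $P$ with diagonal entries at least $1/2$. We write $P_x^s$ for the distribution after $s$ steps from $x$, and $P(C,D)=\sum_{x\in C,y\in D}P(x,y)$. For $F:V\to\R^m$ let
\[
\cE_P(F)=\frac12\sum_{x,y}P(x,y)\|F(x)-F(y)\|_2^2 .
\]
For scalar $f$ this equals $\langle f,(I-P)f\rangle$. The eigenvalues of $P$ lie in $[0,1]$, where $1-\lambda^s\le s(1-\lambda)$. Hence
\begin{equation}\label{eq:power}
\cE_{P^s}(F)\le s\,\cE_P(F).
\end{equation}
If $P$ is the lazy walk on a regular graph in which $K$ has inner conductance at least $\psi$, then Cheeger's inequality gives, for independent uniform $x,y\in K$,
\begin{equation}\label{eq:cheeger}
\E\,\|F(x)-F(y)\|_2^2\le\frac{8\,\cE_P(F)}{\psi^2|K|}.
\end{equation}

For distributions $\mu,\nu$, let $\TV(\mu,\nu)$ be the total variation distance and $h(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$ the Hellinger distance. We use the standard facts that $\TV\le h$, that $h^2$ is at most the relative entropy, and that $h$ does not increase when the same stochastic matrix is applied to both arguments.

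We \emph{freeze} a randomized procedure by drawing its random string once and reusing it on every input. Different procedures get independent strings. Each procedure that we freeze has $\poly(n)$ inputs, and errs on each with probability $n^{-C}$ for a constant $C$ of our choice. So with probability $0.999$ it becomes a fixed function that is correct on all inputs. Every procedure is stopped if it exceeds its stated time bound. Throughout, $L=\lceil\log_2n\rceil+3$.

\section{Technical overview}

\subsection{Two examples}\label{sec:examples}

Let $H$ be the Cartesian product of a cycle of length $1/\varphi$ with a constant degree expander. Take two copies of $H$, repeat every edge $\Theta(1/\theta)$ times, and join each vertex to its twin in the other copy. The copies have inner conductance $\Theta(\varphi)$ and outer degrees $\theta$. Eigenvectors of the normalized Laplacian that change sign between twins have eigenvalue at least $2\theta$. When $\theta\gg\varphi^2$, the cycle contributes $\Omega(\sqrt\theta/\varphi)$ smaller eigenvalues. The spectral embedding then maps every vertex and its twin to the same point.

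Next, place four copies of an expander on a square, repeat every edge $\Theta(1/\theta)$ times, and join adjacent copies by matchings. Both ways of pairing adjacent copies give clusterings with outer degrees $\theta$ and inner conductance $\Theta(\theta)$. So $\theta=O(\varphi)$ is necessary.

\subsection{Filtering the crossing edges}

Let $p_a$ be the distribution of a walk of length $T\approx1/\theta$ from $a$. This walk is far too short to mix in a cluster. But if all outer degrees are at most $\theta$, it stays in its cluster with good probability from every start. So $p_a$ and $p_b$ are almost disjoint for every crossing edge $ab$. On the other hand, the entropy of a walk never exceeds $\ln n$, and this forces $p_a$ and $p_b$ to be close for all but an $O(\log n/T)$ fraction of the edges. We delete the edges for which they are far. When $\log n/T\ll\varphi$, each cluster keeps a large expanding core, and a long walk in the filtered graph mixes in that core without leaving the cluster.

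\subsection{Paying for the filter}

Comparing $p_a$ with $p_b$ costs about $\sqrt s$, where $s$ is the effective support size of $p_a$. Comparing two long filtered walks by collisions needs about $\sqrt n$ walks. Since $s$ can be as large as $n$, the direct approach takes linear time.

Suppose first that all vertices have the same $s$. Then we run only $\sqrt{n/s}$ filtered walks, and extend each one by $\sqrt s$ unfiltered walks of length $T$. This produces $\sqrt n$ well spread endpoints at total cost about $\sqrt n$.

In general $s$ varies over the graph. A walk may pass through a region where steps are expensive and end in a region where the extension does not spread. We therefore run the walk in two phases of equal length. The first phase mixes, under a budget on the cost of a step. The second phase stops at the first vertex, called the \emph{anchor}, whose support is large enough to justify that budget. By reversibility, the most expensive vertex lies in the second phase at least half of the time. So with constant probability some budget succeeds.

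The endpoint distributions for all budgets define an embedding of the vertices. Anchors may be concentrated on a small part of a cluster, so we normalize the dot product by the overall density of endpoints. The cluster centers then have squared norm $O(\log n/\beta)$ and squared distances $\Omega(1/\log n)$. We evaluate the normalization only at the few points where a collision occurs.

\section{A local edge filter}

In this section $G$ is arbitrary, $T\ge2$ is an integer, $p_a=M_a^T$, and $O^*$ hides factors $\poly(T,\log n)$.

\subsection{Walks from adjacent vertices are close on average}

\begin{lemma}\label{lem:entropy}
For every lazy chain $P$, set $C\subseteq V$ and integer $t\ge1$,
\[
\sum_{x\in C}\sum_{y\in V}P(x,y)\,h^2(P_x^t,P_y^t)\le6\ln n\,\Big(\frac{|C|}t+P(C,V\setminus C)\Big).
\]
\end{lemma}

\begin{proof}
Let $H_s(x)\in[0,\ln n]$ be the entropy of $P_x^s$, and let $\delta_s(x)=H_{s+1}(x)-\sum_yP(x,y)H_s(y)$. Since $P_x^{s+1}=\sum_yP(x,y)P_y^s$, we have
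\[
\delta_s(x)=\sum_yP(x,y)\,\mathrm{KL}(P_y^s\,\|\,P_x^{s+1})\ge\sum_yP(x,y)\,h^2(P_y^s,P_x^{s+1}).
\]
The term $y=x$ gives $h^2(P_x^s,P_x^{s+1})\le2\delta_s(x)$. By the triangle inequality for $h$,
\[
\sum_yP(x,y)\,h^2(P_x^s,P_y^s)\le6\delta_s(x).
\]
Symmetry of $P$ gives
\[
\sum_{x\in C}\delta_s(x)\le\sum_{x\in C}\big(H_{s+1}(x)-H_s(x)\big)+P(C,V\setminus C)\ln n .
\]
Sum over $0\le s<t$, and use that $h(P_x^s,P_y^s)$ does not increase with $s$.
\end{proof}

\subsection{Levels and scales}

\begin{lemma}[Levels]\label{lem:levels}
There is a frozen procedure that defines $J:V\times V\to\{0,\dots,L+3,\infty\}$ such that, for all $a,z\in V$ and $0\le j\le L+3$,
\[
J(a,z)\le j\ \Rightarrow\ p_a(z)\ge2^{-j-1},\qquad
J(a,z)>j\ \Rightarrow\ p_a(z)<2^{-j+1}.
\]
In time $O^*(\sqrt{d2^j})$ one can decide whether $J(a,z)\le j$, and if so compute $J(a,z)$.
\end{lemma}

\begin{proof}
Fix $j$ and let $\tau=\sqrt{d2^{-j}}$. Start with $v_0=\mathbf 1_a$. For $0\le s<T$, let $r_s$ consist of the entries of $v_s$ that are smaller than $\tau$, and let $v_{s+1}=M(v_s-r_s)$. The vector $v_s-r_s$ has at most $1/\tau$ nonzero entries, so all of this takes time $O^*(d/\tau)$. If $Z_0,\dots,Z_T$ is a walk from $z$, then
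\[
p_a(z)=v_T(z)+\sum_{s<T}(M^{T-s}r_s)(z)=v_T(z)+\E\sum_{s<T}r_s(Z_{T-s}).
\]
The random sum lies in $[0,T\tau]$. By the Chernoff bound, $O(T\tau2^j\log n)$ walks give an estimate $\hat p_j$ with $|\hat p_j-p_a(z)|\le(p_a(z)+2^{-j})/4$. The total time is $O^*(\sqrt{d2^j})$. Let $J(a,z)$ be the least $j\le L+3$ with $\hat p_j\ge2^{-j}$, or $\infty$ if there is none. Both implications follow.
\end{proof}

In particular,
\begin{equation}\label{eq:light}
J(a,z)\ge j\ \Rightarrow\ p_a(z)\le4\cdot2^{-j}.
\end{equation}

For each vertex $a$ we take a frozen sample of $O(\log n)$ independent points from $p_a$. The \emph{scale} $\sigma(a)$ is the least $j$ such that $J(a,z)\le j$ for at least half of the sample. The filter is Algorithm~\ref{alg:keep}.

\begin{algorithm}[H]
\caption{\textsc{KeepEdge}$(a,b)$}\label{alg:keep}
\begin{algorithmic}[1]
\State Order the endpoints so that $\sigma(a)\le\sigma(b)$, breaking ties by vertex number
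\State Call $z$ \emph{shared} if $J(a,z)\le\sigma(a)$ and $J(b,z)\le J(a,z)+3$
\State Keep the edge if at least $1/5$ of the sample of $a$ is shared
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:filter}
With probability at least $0.99$, the following hold for all vertices $a$ and edges $ab$.
\begin{enumerate}
\item $\sigma(a)\le L$, and $p_a\{z:J(a,z)\ge\sigma(a)\}\ge0.45$.
\item If $\TV(p_a,p_b)\le1/10$, the edge is kept. If $\TV(p_a,p_b)\ge1-1/500$, it is deleted.
\item Deciding whether $\sigma(a)\le j$ takes time $O^*(\sqrt{d2^j})$, and \textsc{KeepEdge}$(a,b)$ takes time $O^*\big(\sqrt{d2^{\min(\sigma(a),\sigma(b))}}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $J$. With high probability the samples estimate to within $0.05$ the $p_a$-mass of every set $\{z:J(a,z)\le j\}$, and of its intersection with every set $\{z:J(b,z)\le J(a,z)+3\}$. Assume that they do.

The points with $J(a,z)>L$ have mass at most $n2^{1-L}\le1/4$, so $\sigma(a)\le L$. By the definition of $\sigma(a)$, both $\{z:J(a,z)\le\sigma(a)\}$ and $\{z:J(a,z)\ge\sigma(a)\}$ have mass at least $0.45$. This proves item 1.

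If $\TV(p_a,p_b)\le1/10$, the points with $p_b(z)<p_a(z)/2$ have $p_a$-mass at most $0.2$. Any other point with $J(a,z)=j\le\sigma(a)$ has $p_b(z)\ge2^{-j-2}$, and hence $J(b,z)\le j+3$. So the shared points have mass at least $0.25$, and the edge is kept. Conversely, suppose that the edge is kept. Then the shared points have mass at least $0.15$. Each of them satisfies $p_b(z)\ge p_a(z)/64$, by Lemma~\ref{lem:levels} and~\eqref{eq:light}. Thus $1-\TV(p_a,p_b)\ge0.15/64>1/500$.

Item 3 follows from Lemma~\ref{lem:levels}. To order the endpoints, we try $j=0,1,\dots$ on both until one of the two scales is found.
\end{proof}

Let $G'$ be the graph of kept edges, padded with loops to be $d$-regular. A deleted edge has $h^2(p_a,p_b)>1/100$. By Lemma~\ref{lem:entropy}, for every $C\subseteq V$,
\begin{equation}\label{eq:deleted}
\#\{\text{deleted edges inside }C\}\le600\,d\ln n\,\Big(\frac{|C|}T+M(C,V\setminus C)\Big).
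\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
Take $T=\lfloor1/(500\theta)\rfloor$ and apply~\eqref{eq:deleted} with $C=V$. If a partition has outer degrees at most $\theta$, a walk of length $T$ leaves its part with probability at most $T\theta/2\le10^{-3}$. So every crossing edge has $\TV(p_a,p_b)\ge1-1/500$ and is deleted.
\end{proof}

\section{Properties of the filtered graph}

From now on $G$ satisfies the hypothesis of Theorem~\ref{thm:main}, and $O^*$ hides factors $\poly(\log n/(\beta\gamma\varphi))$. We set
\[
\eta=10^{-3},\quad T=\Big\lfloor\frac\eta\theta\Big\rfloor,\quad
\zeta=\frac{c_0\gamma\beta^3}{L^2},\quad
t_0=\Big\lceil\frac{10^3L}{\beta\varphi^2\zeta^4}\Big\rceil,\quad
t=\Big\lceil\frac{10^3Lt_0}{\beta\zeta^2}\Big\rceil .
\]
Here $c_0$ and $c_1$ are small absolute constants, and $c_2$ is small in terms of both. Then $2\le T=O(t)$ and $\e\le\beta\theta$. Also, $(T+t)\e/(\beta\zeta)^2$ is at most an absolute constant that we can make as small as we like by decreasing $c_2$. We fix a filter satisfying Lemma~\ref{lem:filter} and write $Q$ for the lazy walk on $G'$.

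\subsection{Filtered walks stay in their cluster}

Call a vertex $a\in C_i$ \emph{safe} if $p_a(C_i)\ge1-\eta$. If all outer degrees are at most $\theta$, every vertex is safe. In general we bound the capacity of the unsafe set, which controls the probability of ever visiting it.

\begin{lemma}\label{lem:safe}
Start a $Q$-walk of length $3t$ at a uniform vertex of a set $K\subseteq C_i$ with $|K|\ge|C_i|/2$. With probability at least $1-\zeta$, it visits only safe vertices of $C_i$.
\end{lemma}

\begin{proof}
Let $\xi(x)=\max\{\out(x)-\theta,0\}$ and $\lambda=1-1/T$. Define
\[
u=\sum_{s\ge0}\lambda^sM^s\xi,\qquad U=\{x:u(x)>\eta/3\},\qquad f=\min\{3u/\eta,1\}.
\]
Since $\lambda^s\ge1/3$ for $s<T$, a walk of length $T$ from $a$ in $G$ uses a crossing edge with probability at most
\[
\frac12\sum_{s<T}(M^s\out)(a)\le\frac\eta2+\frac32u(a).
\]
So all vertices outside $U$ are safe.

We have $(I-\lambda M)u=\xi$, and $f$ is a nondecreasing $(3/\eta)$-Lipschitz function of $u$. Therefore
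\[
\e n\ge\langle f,\xi\rangle=\frac1T\langle f,u\rangle+\lambda\langle f,(I-M)u\rangle
\ge\frac\eta3\Big(\frac{\|f\|_2^2}T+\lambda\,\cE_M(f)\Big).
\]
Thus $|U|\le\|f\|_2^2=O(T\e n)$ and $\cE_Q(f)\le\cE_M(f)=O(\e n)$.

By Lemma~\ref{lem:filter}, every crossing edge of $G'$ has an endpoint in $U$. The number of these edges is at most $d(\theta|U|+\e n)=O(\e dn)$. So a $Q$-walk of length $3t$ from a uniform vertex of $V$ changes cluster with probability $O(t\e)$.

Now let $\omega=1-1/(3t)$ and $g(x)=\E_x\,\omega^{\tau}$, where $\tau$ is the time at which the $Q$-walk from $x$ first visits $U$. Then $g=1$ on $U$, and $(I-\omega Q)g=0$ outside $U$. Hence $g$ minimizes the positive definite form
\[
\langle v,(I-\omega Q)v\rangle=\frac{\|v\|_2^2}{3t}+\omega\,\cE_Q(v)
\]
among functions equal to $1$ on $U$. Comparing with $f$ gives $\|g\|_2^2=O((T+t)\e n)$. Since $\Pr_x[\tau\le3t]\le4g(x)$, the walk from a uniform vertex visits $U$ with probability $O(\sqrt{(T+t)\e})$.

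Conditioning on a start in $K$ multiplies both probabilities by at most $2/\beta$. By the choice of $\e$, their sum is then at most $\zeta$.
\end{proof}

\subsection{Filtered walks mix in a core}

\begin{lemma}\label{lem:core}
Every $C_i$ contains a set $K_i$ of size at least $(1-\gamma/2)|C_i|$ whose inner conductance in $G'$ is at least $\varphi/4$.
\end{lemma}

\begin{proof}
Write $C=C_i$, and let $e'(\cdot,\cdot)$ count edges of $G'$. We have $M(C,V\setminus C)\le\theta|C|+\e n\le2\theta|C|$. By~\eqref{eq:deleted}, the number $r$ of deleted edges inside $C$ is $O(\theta\log n)\,d|C|$. This is at most $\gamma\varphi d|C|/4$ when $c_1$ is small.

Let $S\subseteq C$ be a largest set, possibly empty, with $|S|\le|C|/2$ and $e'(S,C\setminus S)\le\varphi d|S|/2$. Then $r\ge\varphi d|S|/2$, so $|S|\le\gamma|C|/2$. Put $K_i=C\setminus S$.

Suppose that some $X\subseteq K_i$ with $|X|\le|K_i|/2$ has $e'(X,K_i\setminus X)<\varphi d|X|/4$. Then
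\[
e'(S\cup X,K_i\setminus X)\le\varphi d\,(|S|/2+|X|/4).
\]
Maximality of $S$ forces $|S\cup X|>|C|/2$. Applying the inner conductance of $C$ to $K_i\setminus X$ shows that the left side is at least $\varphi d|K_i|/2-r$. Together these give $\frac38|K_i|\le\gamma|C|/2$, which is false.
\end{proof}

Let $\alpha_i$ be the average of $Q_x^{t_0}$ over $x\in K_i$, and let $\pi_i$ be the result of $t$ further steps from $\alpha_i$. Since $Q$ is doubly stochastic,
\begin{equation}\label{eq:flat}
\alpha_i(z),\ \pi_i(z)\le\frac1{|K_i|}\le\frac2{\beta n}\qquad\text{for all }z\in V.
\end{equation}
Call $x\in C_i$ \emph{typical} if $\TV(Q_x^{t_0},\alpha_i)\le\zeta$.

\begin{lemma}\label{lem:mix}
All but $\gamma|C_i|$ vertices of $C_i$ are typical. Moreover, $\E_{v\sim\alpha_i}\TV(Q_v^t,\pi_i)\le\zeta$.
\end{lemma}

\begin{proof}
Let $F_s(x)=\sqrt{Q_x^s}$. Lemma~\ref{lem:entropy} with $C=V$ gives $\cE_Q(F_s)\le3n\ln n/s$. By~\eqref{eq:cheeger} and Lemma~\ref{lem:core}, for $s\ge t_0$ and uniform $x,y\in K_i$,
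\begin{equation}\label{eq:coreclose}
\E\,h^2(Q_x^s,Q_y^s)\le\frac{768\ln n}{\beta\varphi^2s}\le\zeta^4 .
\end{equation}
By convexity, $\E\,\TV(Q_x^{t_0},\alpha_i)\le\zeta^2$. So at most $\zeta|K_i|\le\gamma|C_i|/2$ vertices of $K_i$ fail to be typical, which proves the first claim.

For the second claim, draw $v\sim Q_x^{t_0}$ and $v'\sim Q_y^{t_0}$. These are independent samples of $\alpha_i$. By~\eqref{eq:power},
\[
\E\,h^2(Q_x^t,Q_v^t)\le\frac{2t_0\,\cE_Q(F_t)}{|K_i|}\le\frac{12t_0\ln n}{\beta t}\le\frac{\zeta^2}{16}.
\]
The triangle inequality through $x$ and $y$, together with~\eqref{eq:coreclose}, gives $\E\,\TV(Q_v^t,Q_{v'}^t)\le\zeta/2+\zeta^2\le\zeta$. Convexity finishes the proof.
\end{proof}

\begin{remark}\label{rem:bounded}
Outer degrees enter the analysis only through Lemma~\ref{lem:safe} and the bound on $M(C_i,V\setminus C_i)$. So Theorem~\ref{thm:main} also holds if every cluster has outer conductance at most $\theta$ and every vertex is safe. This hypothesis does not require $d$ to grow with $1/\theta$.
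\end{remark}

\section{A dot product oracle}

\subsection{The embedding}

Algorithm~\ref{alg:anchor} is the two-phase walk, for a budget $j\in\{0,\dots,L\}$.

\begin{algorithm}[H]
\caption{\textsc{Anchor}$(v,j)$}\label{alg:anchor}
\begin{algorithmic}[1]
\State Generate a $Q$-walk $X_0=v,X_1,\dots$ one step at a time
\For{$s=0,\dots,t$}
  \If{$\sigma(X_s)>j$} \Return \textsc{Fail}\EndIf
\EndFor
\For{$s=t,\dots,2t$}
  \If{$\sigma(X_s)\ge j$} \Return $X_s$\EndIf
\EndFor
\State \Return \textsc{Fail}
\end{algorithmic}
\end{algorithm}

Every step is taken from a vertex of scale at most $j$. By Lemma~\ref{lem:filter}, a call costs $O^*(\sqrt{d2^j})$.

Let $R_j(a,z)=p_a(z)\mathbf 1[J(a,z)\ge j]$. If $\sigma(a)\ge j$, then~\eqref{eq:light} and Lemma~\ref{lem:filter} give
\begin{equation}\label{eq:R}
R_j(a,z)\le4\cdot2^{-j},\qquad\sum_zR_j(a,z)\ge0.45 .
\end{equation}
The \emph{embedding} of $v$ is the vector indexed by pairs $(j,z)$ with entries
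\[
\nu_v(j,z)=\sum_a\Pr[\textsc{Anchor}(v,j)=a]\,R_j(a,z).
\]
The \emph{center} of $C_i$ is $\mu_i=\E_{v\sim\alpha_i}\nu_v$.

We now define the normalization. Let $b_j(x,a)$ be the probability that the second loop of \textsc{Anchor} returns $a$ when it starts from $X_t=x$, and put
\[
\rho_j(z)=\sum_{x,a\in V}b_j(x,a)\,p_a(z).
\]
Then $\sum_z\rho_j(z)\le n$. Reversing both walks gives
\[
\rho_j(z)=\sum_ap_z(a)\,\mathbf 1[\sigma(a)\ge j]\sum_{s=0}^t\Pr\nolimits_a[\sigma(X_1)<j,\dots,\sigma(X_s)<j].
\]
So $\rho_j(z)$ is the mean of a random variable in $[0,t+1]$ that can be sampled in time $O^*(\sqrt{nd})$. A frozen average $\hat\rho_j(z)$ of $O(t\log n)$ samples has error at most $(1+\rho_j(z))/2$ for all $j$ and $z$. We fix such an average and define
\[
w(j,z)=\frac1{1+\hat\rho_j(z)},\qquad
\langle f,g\rangle_w=n\sum_{j,z}w(j,z)f(j,z)g(j,z).
\]

\subsection{Cluster centers are far apart}

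\begin{lemma}\label{lem:sep}
For $i\ne i'$ we have $\|\mu_i-\mu_{i'}\|_w^2\ge\Delta$, where $\Delta=\frac1{400(L+1)}$.
\end{lemma}

\begin{proof}
Let $s_i=\sum_j\Pr[\textsc{Anchor}(v,j)\text{ succeeds}]$ for $v\sim\alpha_i$. We first show that $s_i\ge1/3$. Run all budgets on the same walk $X_0,\dots,X_{2t}$, and consider the event
\[
\mathcal A=\Big\{\max_{t\le s\le2t}\sigma(X_s)\ge\max_{0\le s\le t}\sigma(X_s)\Big\}.
\]
On $\mathcal A$, the budget $j=\max_{s\le t}\sigma(X_s)$ succeeds. So $s_i\ge\Pr[\mathcal A]$.

Take a stationary $Q$-walk and condition on $X_t\in C_i$. Given $X_t$, the two halves read outward from $X_t$ are independent and identically distributed. So $\mathcal A$ has probability at least $1/2$. The events $X_t\in C_i$ and $X_0\in C_i$ have equal probability. Conditioning on the latter instead changes the law of the walk by $\Pr[X_t\notin C_i\mid X_0\in C_i]$ in total variation, which is at most $\zeta$ by Lemma~\ref{lem:safe}. Finally, $\alpha_i(C_i)\ge1-\zeta$ by the same lemma. With~\eqref{eq:flat}, this puts $\alpha_i$ within $\zeta+\gamma$ of the uniform distribution on $C_i$. Hence $s_i\ge1/2-2\zeta-\gamma\ge1/3$.

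Assume without loss of generality that $s_i\ge s_{i'}$. By Lemma~\ref{lem:safe} and~\eqref{eq:R},
\[
\sum_{j}\sum_{z\in C_i}\mu_i(j,z)\ge(0.45-\eta)s_i-(L+1)\zeta,\qquad
\sum_{j}\sum_{z\in C_i}\mu_{i'}(j,z)\le\eta s_{i'}+(L+1)\zeta .
\]
Therefore $\|\mu_i-\mu_{i'}\|_1\ge1/10$. Since $\sum_{j,z}1/w(j,z)\le4n(L+1)$, the Cauchy--Schwarz inequality gives $\|f\|_1^2\le4(L+1)\|f\|_w^2$ for every $f$. The lemma follows.
\end{proof}

\subsection{Estimating dot products}

Set
\[
B=\frac{4(L+1)}\beta,\quad\kappa=\frac{2(t+1)}{\beta n},\quad
\Lambda=\frac{17(L+1)(n\kappa)^2}{\zeta^2},\quad
N_j=\big\lceil\Lambda\sqrt{n2^{-j}}\big\rceil,\quad m_j=\big\lceil2^{j/2}\big\rceil,
\]
and let $\Gamma=\frac\kappa\zeta\sum_{j=0}^L(N_jm_j)^2$. Note that $N_jm_j=O^*(\sqrt n)$ and $\Gamma=O^*(1)$.

\begin{algorithm}[H]
\caption{\textsc{Collide}$(v,v')$}
\begin{algorithmic}[1]
\For{$j=0,\dots,L$, and independently for each of $v$ and $v'$}
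  \State Call \textsc{Anchor} from that vertex $N_j$ times with budget $j$
  \State From each anchor $a$ returned, run $m_j$ walks of length $T$ in $G$
  \State Record a triple $(j,a,z)$ for each endpoint $z$
\EndFor
\State A \emph{collision} is a pair of records $(j,a,z)$ from $v$ and $(j,a',z)$ from $v'$
\If{there are more than $\Gamma$ collisions} \Return $0$\EndIf
\State $Y:=\sum_{\text{collisions}}\dfrac{n\,w(j,z)}{(N_jm_j)^2}\,\mathbf 1[J(a,z)\ge j]\,\mathbf 1[J(a',z)\ge j]$
\State \Return $\min\{Y,B\}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:collide}
\textsc{Collide} runs in time $O^*(\sqrt{nd})$. If $v\sim\alpha_i$ and $v'\sim\alpha_{i'}$ are independent, where $i=i'$ is allowed, then its expected output is within $4\zeta B$ of $\langle\mu_i,\mu_{i'}\rangle_w$.
\end{lemma}

\begin{proof}
\textbf{Runtime.} The anchors for budget $j$ cost $N_j\cdot O^*(\sqrt{d2^j})=O^*(\sqrt{nd})$. There are $O^*(\sqrt n)$ records, and we count collisions by sorting them. We evaluate $w$ and $J$ on at most $\Gamma$ collisions, in time $O^*(\sqrt{nd})$ each.

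\textbf{Correctness.} Define $Y$ by the same formula even when there are too many collisions. Then $\E Y=\langle\mu_i,\mu_{i'}\rangle_w$, and the output is at most $Y$. It remains to bound the loss from the two cutoffs.

\emph{Step 1: a dominated part of $Y$.} For the analysis, mark a successful call from $v$ as \emph{good} with probability $\min\{1,\pi_i(X_t)/Q_v^t(X_t)\}$, using fresh randomness. Do the same for $v'$ with $\pi_{i'}$. Let $\tilde\nu_v$, $\tilde\mu_i$ and $\tilde Y$ be the parts of $\nu_v$, $\mu_i$ and $Y$ that come from good calls only.

For fixed $v$, the probability that a call is good and has $X_t=x$ is at most $\pi_i(x)$. On average over $v\sim\alpha_i$, the same bound holds for all calls that reach the second loop. So by~\eqref{eq:flat},
\begin{equation}\label{eq:dom}
\tilde\nu_v(j,z),\ \mu_i(j,z)\le\frac{2\rho_j(z)}{\beta n}\le\kappa .
\end{equation}
Since $w\le2/(1+\rho)$, any $g\ge0$ satisfying the first bound has $\langle f,g\rangle_w\le\frac4\beta\|f\|_1$ for all $f$. This gives
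\[
\E[\tilde Y\mid v,v']=\langle\tilde\nu_v,\tilde\nu_{v'}\rangle_w\le B.
\]
By Lemma~\ref{lem:mix}, $\|\mu_i-\tilde\mu_i\|_1\le(L+1)\zeta$. Hence
\begin{equation}\label{eq:junk}
\E Y-\E\tilde Y=\langle\mu_i-\tilde\mu_i,\mu_{i'}\rangle_w+\langle\tilde\mu_i,\mu_{i'}-\tilde\mu_{i'}\rangle_w\le2\zeta B .
\end{equation}

\emph{Step 2: the variance of $\tilde Y$.} Fix $v$, $v'$ and $j$. For one call from $v$, let $W\in\R^V$ be $1/m_j$ times the sum of $\mathbf 1_z$ over its records with $J(a,z)\ge j$. Set $W=0$ unless the call is good. Then $\|W\|_1\le1$, and $\nu:=\E W=\tilde\nu_v(j,\cdot)$ has entries at most $\kappa$.

The symmetric matrix $S=\E[WW^{\top}]$ has nonnegative entries and row sums at most $\kappa$, so $\|S\|_2\le\kappa$. Moreover,
\[
S=\frac1{m_j}\operatorname{diag}(\nu)+\Big(1-\frac1{m_j}\Big)\E[rr^{\top}],
\]
where $r=R_j(a,\cdot)$ for a good call and $r=0$ otherwise. The entries of $\E[rr^\top]$ sum to at most $1$, and by~\eqref{eq:R} each is at most $4\kappa2^{-j}$. Therefore
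\[
\|S\|_F\le\frac{\sqrt\kappa}{m_j}+2\sqrt{\kappa2^{-j}}\le3\sqrt{\kappa2^{-j}}.
\]

Let $\bar W$ be the average of $W$ over the $N_j$ calls. Its covariance satisfies $\Sigma\preceq S/N_j$. Use primes for the corresponding objects of $v'$, and let $D=\operatorname{diag}(w(j,\cdot))$, so that $\|D\|_2\le1$. Budget $j$ contributes $n\bar W^\top D\bar W'$ to $\tilde Y$. The two sides are independent, so the variance of this term is
\begin{align*}
n^2\big(\operatorname{tr}(D\Sigma D\Sigma')+\nu^\top D\Sigma'D\nu+\nu'^\top D\Sigma D\nu'\big)
&\le n^2\Big(\frac{9\kappa2^{-j}}{N_j^2}+\frac{2\kappa^2}{N_j}\Big)\\
&\le\frac{9n\kappa}{\Lambda^2}+\frac{8(n\kappa)^2}\Lambda\le\frac{\zeta^2}{L+1}.
\end{align*}
Here we used $2^j\le16n$, which gives $N_j\ge\Lambda/4$. Different budgets are independent, so $\operatorname{Var}(\tilde Y\mid v,v')\le\zeta^2$. As $\E[\tilde Y\mid v,v']\le B$, we get from~\eqref{eq:junk} that
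\[
\E\min\{Y,B\}\ge\E\min\{\tilde Y,B\}\ge\E\tilde Y-\zeta\ge\E Y-3\zeta B .
\]

\emph{Step 3: the number of collisions.} The bound on $\mu_i$ in~\eqref{eq:dom} did not use the indicator $\mathbf 1[J(a,z)\ge j]$. So the expected number of collisions is at most $\kappa\sum_j(N_jm_j)^2=\zeta\Gamma$. The first cutoff applies with probability at most $\zeta$, and it costs at most $\zeta B$ in expectation.
\end{proof}

\section{The main algorithm and its analysis}

For $x,y\in V$, draw $v\sim Q_x^{t_0}$ and $v'\sim Q_y^{t_0}$ independently and call \textsc{Collide}$(v,v')$. Let $F(x,y)$ be the expected output. Let $\hat F(x,y)$ be a frozen average of $O(B^2\zeta^{-2}\log n)$ runs, so that $|\hat F-F|\le\zeta$ on all pairs. Every step of $Q$ costs $O^*(\sqrt{nd})$, so we can evaluate $\hat F$ in time $O^*(\sqrt{nd})$.

The output of \textsc{Collide} lies in $[0,B]$. By Lemma~\ref{lem:collide} and the definition of a typical vertex,
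\begin{align}
|\hat F(x,y)-\langle\mu_i,\mu_{i'}\rangle_w|&\le7\zeta B&&\text{for typical }x\in C_i,\ y\in C_{i'},\label{eq:dot}\\
|\hat F(x,y)-\hat F(x',y)|&\le4\zeta B&&\text{for typical }x,x'\in C_i\text{ and every }y\in V.\label{eq:same}
\end{align}

\paragraph{The algorithm.}
In preprocessing we draw the strings of the frozen procedures. We also draw $q=\lceil\frac2\beta\ln\frac{100}\beta\rceil$ uniform reference vertices $y_1,\dots,y_q$, and a uniform radius $\varrho\in[\Delta/20,\Delta/10]$. Define the pseudometric
\[
\dist(x,x')=\max_{l\le q}|\hat F(x,y_l)-\hat F(x',y_l)|.
\]
The label of a query $x$ is the least $l$ with $\dist(x,y_l)\le\varrho$, or $0$ if there is none.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Runtime.} The stored strings have total length $O^*(\sqrt{nd})$. A query evaluates $\hat F$ on $O(q^2)$ pairs. It uses no fresh randomness, so the answers are consistent.

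\textbf{Correctness.} All frozen procedures are correct with probability at least $0.98$. Assume that they are, and let $\mathcal T_i$ be the set of typical vertices of $C_i$. By Lemma~\ref{lem:mix}, $|\mathcal T_i|\ge(1-\gamma)|C_i|\ge\beta n/2$. Since $k\le1/\beta$, every $\mathcal T_i$ contains a reference vertex with probability at least $0.99$. Assume this too.

By~\eqref{eq:same}, each $\mathcal T_i$ has diameter at most $4\zeta B\le\Delta/20$. Now let $x\in\mathcal T_i$ and $x'\in\mathcal T_{i'}$ with $i\ne i'$, and choose reference vertices $y\in\mathcal T_i$ and $y'\in\mathcal T_{i'}$. By~\eqref{eq:dot} and Lemma~\ref{lem:sep},
\begin{align*}
2\dist(x,x')&\ge\big(\hat F(x,y)-\hat F(x',y)\big)-\big(\hat F(x,y')-\hat F(x',y')\big)\\
&\ge\|\mu_i-\mu_{i'}\|_w^2-28\zeta B\ \ge\ \tfrac23\Delta .
\end{align*}
So the ball of radius $\Delta/10$ around any reference vertex meets at most one of the sets $\mathcal T_i$.

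The ball of radius $\varrho$ contains a nonempty proper part of that set with probability at most $80\zeta B/\Delta$. Summed over the $q$ reference vertices, this is $O(c_0)$, and we choose $c_0$ to make it at most $0.01$. Outside this event, each ball contains all of $\mathcal T_i$ or none of it, and the ball around a reference vertex in $\mathcal T_i$ contains all of it. Thus the vertices of $\mathcal T_i$ share one nonzero label, and different clusters receive different labels. The total failure probability is below $1/10$.
\end{proof}

\end{document}
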